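\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newenvironment{rem}{\begin{rema}\rm}{\end{rema}}
\newcommand{\proof}{\noindent{\it Proof.\ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{HIGH FREQUENCY TESTS FOR GAUSSIANITY ON THE SPHERE: CONSISTENCY FOR EVERY POWER SPECTRUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Running title} Gaussianity from a Single Realization.

\begin{abstract}
\noindent We prove that a single realization suffices to tell an isotropic Gaussian field on the sphere from a nonlinear function of such a field, with no assumption on the angular power spectrum. We exhibit a Borel set which has probability one under every isotropic Gaussian law, and which contains no pair $g$, $F(g)$ with $g$ continuous and $F$ of class $C^1$ and not affine on the range of $g$. It follows that $F$ can be identified from one realization. We also give an explicit test, based on directional wavelet coefficients, whose level is guaranteed at every resolution and which is consistent whenever the underlying Gaussian field is not analytic.
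\end{abstract}

\section{Introduction}

In fixed-domain asymptotics one observes a single realization of a random field, with a resolution that increases indefinitely \cite{Stein}. The main example on the sphere is the Cosmic Microwave Background, and a central statistical problem is to decide whether the observed map comes from an isotropic Gaussian field of unknown spectrum.

The behaviour of many tests under this null hypothesis is well understood. Marinucci and Piccioni \cite{MPi} studied the empirical process of the harmonic coefficients, and Marinucci \cite{M06} the bispectrum. Baldi, Kerkyacharian, Marinucci and Picard proved central limit theorems for the skewness and kurtosis of needlet coefficients, first on the torus \cite{BKMP1} and then on the sphere \cite{BKMP2}, for spectra which are smooth and decay like a power. See \cite{KO} for recent work on anisotropic alternatives.

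Much less is known about what such tests can detect. The standard non-Gaussian models are the subordinated fields $F(G)$, with $G$ Gaussian. To our knowledge their detection has been studied only for particular functions $F$, such as the quadratic perturbation in \cite{M06}, or for regular spectra. There are also reasons for doubt. Marinucci and Peccati \cite{MP1} showed that, for certain exponentially decaying spectra, the frequency components of Hermite transforms of $G$ are asymptotically Gaussian. In \cite{MP2} they raised the possibility that this phenomenon puts a theoretical limit on testing.

We show here that for subordinated fields there is no such limit. There is one Borel set $\cA$ with the following two properties, for every isotropic Gaussian field $G$ with continuous paths and every $F\in C^1(\mathbb R)$. Almost surely $G\in\cA$; and almost surely $F(G)\notin\cA$, unless $F$ is affine on the range of $G$. The exception cannot be removed, since in that case the observed map is an affine image of $G$. The spectrum may be lacunary, irregular or finite, and may decay at any rate.

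For rough fields the mechanism is classical. Increments of $F(G)$ are those of $G$ multiplied by $F'(G)$, and quadratic variations reveal this factor; compare \cite{Bax,AC}, and the linearization of \cite{Bony} for smoother fields. Arbitrary spectra need three further steps. First, we eliminate $F$ by the bilinear identity which says that $\nabla F(G)$ and $\nabla G$ are parallel. Second, we find filters which act on this identity like derivations, along a subsequence; this is related to results on convolution tails \cite{FK} and on divergent generating series \cite{BBCR}. Third, for analytic fields we move to the boundary of the strip of analyticity of each great circle, and use logarithmic estimates of the kind developed for Gaussian analytic functions \cite{Sod}. The property tested is a form of the equidistribution of random spherical harmonics \cite{Zel}.

In \S\ref{coef} we introduce the directional coefficients. \S\ref{assu} contains the assumptions, the statistics and the main results. The statistics are studied in \S\ref{stat}, and \S\ref{gauss} shows that Gaussian fields belong to $\cA$. The rigidity theorem is proved in \S\ref{rigid}, and \S\ref{finite} deals with finite resolution. The letter $c$ stands for positive constants whose value may change.

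\section{Directional coefficients on the sphere}\label{coef}

\subsection{Lifting to the rotation group}

The sphere and the group $\Gamma=SO(3)$ carry their invariant probability measures. Norms $\|\cdot\|_p$ and unlabelled integrals refer to $\Gamma$. Let $\mathcal H_l$ be the space of real spherical harmonics of degree $l$, with dimension $d_l=2l+1$ and $L^2$ norm $|\cdot|$. For real $f\in L^2(\Sp)$ we write $f=\sum f_l$ and $f_{\le L}=\sum_{l\le L}f_l$.

Let $E_l$ be the span of the functions $u\mapsto\langle\xi\circ u,v\rangle$ on $\Gamma$, with $\xi\in\mathcal H_l$ and $v$ in the complexification of $\mathcal H_l$. We use the following standard facts \cite{MPbook}.
\begin{itemize}
\item $L^2(\Gamma)=\bigoplus E_l$, and the function just written has $L^2$ norm $|\xi||v|/\sqrt{d_l}$.
\item $\mathcal H_l\otimes\mathcal H_{l'}$ is the sum of one copy of each $\mathcal H_k$ with $|l-l'|\le k\le l+l'$. We call $\pi_k$ the projection on this copy, and put $\pi_k=0$ for other $k$. Thus $E_lE_{l'}$ is contained in the sum of these $E_k$.
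\item If $Y\in\bigoplus_{l<2N}E_l$ then $\|Y\|_\infty\le cN^{3/2}\|Y\|_2$, and so
\begin{equation}\label{nik}
\|Y\|_4\le cN^{3/4}\|Y\|_2 .
\end{equation}
\end{itemize}
We denote by $\mathcal V(f)$ the space of those $Y\in L^2(\Gamma)$ whose component in each $E_l$ has the form $\langle f_l\circ u,v_l\rangle$. Define, degree by degree,
\[
f^0(u)=f(ue_1),\qquad f^1(u)=\nabla f(ue_1)\cdot ue_2,\qquad f^2(u)=\nabla f(ue_1)\cdot ue_3 .
\]
The last two belong to $L^2(\Gamma)$ exactly when $f$ is in the Sobolev space $H^1$.

\subsection{Filters along great circles}

Let $r_t$ be the rotation of angle $t$ about $e_3$, and put $R_tY(u)=Y(ur_t)$. The curve $t\mapsto ur_te_1$ is a great circle, and $f^1$, $f^2$ are the derivatives of $f$ along it and across it. Write $R_t=e^{itD}$ and $\partial=iD$. On $E_l$ the eigenvalues of $D$ are integers $m$ with $|m|\le l$. Put $\Delta_h=(R_h-I)/h$ and $\Delta_0=\partial$. A {\it filter of order $j$} is an operator
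\[
K=\Delta_h^j\,e^{sD},\qquad s\ge0,\quad h\in\{0,1,\tfrac12,\tfrac14,\dots\}.
\]
Its multiplier is at most $|m|^je^{sm}$ in modulus. One may view $Kf^a(u)$ as a wavelet coefficient of $f$ with location $ue_1$ and orientation $ue_2$. If $Kf^a$ is square integrable, it belongs to $\mathcal V(f)$.

Set
\[
\tau_f=\liminf_{l\to\infty}\big(-l^{-1}\log|f_l|\big)\in[0,\infty],\qquad f^a_s=e^{sD}f^a .
\]
The function $f$ is real analytic exactly when $\tau_f>0$. In that case $t\mapsto f^a(ur_t)$ extends holomorphically to the strip $|\mathrm{Im}\,\zeta|<\tau_f$. We write $f^a(ur_\zeta)$ for the extension, whose value at $\zeta=t-is$ is $f^a_s(ur_t)$.

\begin{lemma}\label{basic}
Let $f\in H^1$.

(i) $Kf^1$ and $Kf^2$ are orthogonal, for every filter $K$ which maps both into $L^2$.

(ii) If $s>\tau_f$, then $f^1_s\notin L^2$.

(iii) If $K=\partial^je^{sD}$ with $s>0$, then for every $M\ge1$
\[
\|Kf^2\|_2^2\le\frac4{e^{2s}-1}\Big(\|K1_{\{|D|\le M\}}f^1\|_2^2+\frac1M\|Kf^1\|_2^2\Big).
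\]
\end{lemma}
\proof We have $\int f(ux)f(uy)\,du=\Phi(x\cdot y)$, where $\Phi=\sum|f_l|^2P_l$ and $P_l$ is the Legendre polynomial. Differentiating degree by degree gives
\begin{equation}\label{cov}
\langle R_tf^0,f^0\rangle=\Phi(\cos t),\quad
\langle R_tf^2,f^2\rangle=\Phi'(\cos t),\quad
\langle R_tf^1,f^2\rangle=0 .
\end{equation}
The last relation is (i). The Fourier coefficients of $P_l(\cos t)$ are nonnegative, and the one at $m=l$ is at least $c(l+1)^{-1/2}$. This proves (ii).

Let $A_m$ and $B_m$ be the Fourier coefficients of $\Phi(\cos t)$ and $\Phi'(\cos t)$; they are nonnegative and even in $m$. From $\frac d{dt}\Phi(\cos t)=-\sin t\,\Phi'(\cos t)$ we get $B_{m-1}-B_{m+1}=2mA_m$. Hence $B_m\le2\sum_{n>m}nA_n$ for $m\ge0$, and
\[
\|Kf^2\|_2^2\le2\sum_{m\ge0}m^{2j}e^{2sm}B_m\le\frac4{e^{2s}-1}\sum_{n\ge1}n^{2j+1}e^{2sn}A_n .
\]
Since $\|Kf^1\|_2^2=\sum_n n^{2j+2}e^{2sn}A_n$, (iii) follows. \qed

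\section{Assumptions and main results}\label{assu}

\subsection{Assumptions on the model}

\noindent{\bf Assumption A} $G$ is an isotropic Gaussian field on $\Sp$. That is, $G=b+\sum_l\sqrt{C_l}\,Z_l$, where $b\in\mathbb R$, the $Z_l$ are independent standard Gaussian vectors of $\mathcal H_l$, $C_l\ge0$ and $\sum d_lC_l<\infty$.
\medskip

\noindent{\bf Assumption B} $X=F(G)$, where $G$ satisfies Assumption A and has continuous paths, and $F\in C^1(\mathbb R)$.
\medskip

Under Assumption B we let $\mathcal N$ be the event that $F$ is not affine on the interval $G(\Sp)$. It has probability one if, for instance, $F$ is real analytic and not affine and $C_l>0$ for some $l\ge1$.

\subsection{The isotropy and kurtosis statistics}

Put $\xi_l=f_l/|f_l|$, with $\xi_l=0$ if $f_l=0$, and
\[
q_{ll'k}=d_l\,|\pi_k(\xi_l\otimes\xi_{l'})|^2,\qquad
Q(f)=\sum_{k\ge1}k^{-5}\sum_{l,l'\ge1}q_{ll'k}^2 .
\]
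The $q_{ll'k}$ are studentized versions of the bipolar spectrum of \cite{HS}.

For $N=1,2,4,\dots$ let $f_{(N)}=\sum_{N\le l<2N}f_l$. Let $\mathcal K_N$ be the finite set of filters with
\[
j\le N^2,\qquad s\in N^{-3}\mathbb Z\cap[0,N],\qquad h=0\ \text{ or }\ h\ge N^{-5}.
\]
With the convention $0/0=0$, put
\[
U(f)=\sup_N\ \max_{K\in\mathcal K_N,\ a=1,2}\ \frac{\|Kf^a_{(N)}\|_4}{\|Kf^a_{(N)}\|_2},
\qquad T(f)=Q(f)+U(f).
\]
Thus $U^4$ is the largest sample kurtosis of the directional coefficients.

For analytic functions we need more. If $f$ is not constant and $0\le s<\tau_f$, put
\[
J_f(s)=\int\log|f^1_s|,\qquad \Lambda_f(s)=\log|f^1_s|-J_f(s),\qquad
\delta_f(s)=\log\|f^1_s\|_2-J_f(s).
\]
The mean over a period of a periodic subharmonic function on a strip is convex in $s$. If it is also even, it is nondecreasing for $s\ge0$. In particular $J_f(s)$ and $\|f^1_s\|_2$ are nondecreasing.

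\begin{definition}
$\cA$ is the set of $f\in L^2(\Sp)$ such that $T(f)<\infty$ and, if $f$ is not constant and $\tau_f>0$:

{\rm(R1)} $J_f(0)>-\infty$, and for almost every $u$ the functions $f^1(ur_\zeta)$ and $f^2(ur_\zeta)$ have no common zero in $|\mathrm{Im}\,\zeta|<\tau_f$;

{\rm(R2)} if $\tau_f=\infty$, then $\|\Lambda_f(n)\|_2=O(n)$ along the integers;

{\rm(R3)} if $\tau_f<\infty$, then $\sup_{s<\tau_f}\delta_f(s)<\infty$ and $\liminf_n\|\Lambda_f(\tau_f-\tau_f/n)\|_2<\infty$.
\end{definition}
The set $\cA$ is Borel, and it is invariant under the maps $f\mapsto b+b'f$.

\subsection{Main results}

\begin{theorem}\label{main}
(a) Under Assumption A, $G\in\cA$ almost surely.

(b) Let $g$ be continuous, $F\in C^1(\mathbb R)$ and $f=F\circ g$. If $f$ and $g$ both belong to $\cA$, then $F$ is affine on $g(\Sp)$. When $\min(\tau_f,\tau_g)=0$, it suffices that $T(f)$ and $T(g)$ be finite.

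Consequently, under Assumption B, $X\notin\cA$ almost surely on $\mathcal N$.
\end{theorem}

In particular, if $P(\mathcal N)=1$, the law of $X$ is singular with respect to every isotropic Gaussian law and every mixture of such laws.

Under Assumption A the directions $G_l/|G_l|$, $l\ge1$, are independent and uniform given the norms $|G_l|$. The conditional law of $T(G_{\le L})$ given $|G_1|,\dots,|G_L|$ therefore does not involve the spectrum, and can be simulated. Let $t_{\varepsilon,L}$ be its $(1-\varepsilon)$-quantile, evaluated at the observed norms.

\begin{theorem}\label{test}
(a) The test which rejects when $T(X_{\le L})>t_{\varepsilon,L}$ has level at most $\varepsilon$, for every $L$ and every isotropic Gaussian law. Under Assumption B, if $\limsup C_l^{1/l}=1$, then almost surely on $\mathcal N$ it rejects for all large $L$.

(b) For every field $X$ satisfying Assumption B, there are tests based on $X_{\le L}$, of level at most $\varepsilon$ under every isotropic Gaussian law, whose power has lower limit at least $P(\mathcal N)$ as $L\to\infty$.
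\end{theorem}

\begin{rem}
The condition in (a) excludes only spectra bounded by a decreasing exponential. For these, the set $\cA$ still works for all alternatives at once, but the tests at finite resolution given by (b) depend on the alternative. We give no rates of detection, and we assume that the whole sphere is observed without noise.
\end{rem}

\begin{rem}
Theorem \ref{main} has no analogue on the circle. A set of full measure for the two Gaussian laws carried by the frequencies $1$ and $2$ contains functions $\rho\cos(t+\phi)$ and $\rho'\cos(2t+2\phi)$ with $\rho,\rho'>0$. The second is a quadratic polynomial in the first.
\end{rem}

\section{Asymptotics of the statistics}\label{stat}

We use Gaussian concentration in the following form \cite{Led}. If $\Psi$ is a $\lambda$-Lipschitz function of a standard Gaussian sequence, then $E e^{\theta(\Psi-E\Psi)}\le e^{\theta^2\lambda^2/2}$ for all real $\theta$.

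\begin{lemma}\label{null}
There is an absolute constant $c_0$ such that $P(T(f)>t)\le c_0/t$ for all $t>0$, whenever the norms $|f_l|$ are deterministic and the nonzero $\xi_l$, $l\ge1$, are independent and uniform.
\end{lemma}
\proof Write $\xi_l=Z_l/|Z_l|$. For $k\ge1$, the quantity $|\pi_k(Z_l\otimes Z_{l'})|^2$ is the sum of the squares of $d_k$ Gaussian quadratic forms. Each is centred and has variance at most $2$; for $l=l'$ this is because the range of $\pi_k$ is orthogonal to the identity matrix. Hence $E|\pi_k(Z_l\otimes Z_{l'})|^4\le cd_k^2$. Norms and directions are independent, so $Eq_{ll'k}^2\le cd_k^2/d_{l'}^2$. Given $k$ and $l'$, at most $d_k$ values of $l$ contribute, and we obtain $EQ\le c$.

Now fix $N$, $K$ and $a$. We can write
\[
Y=Kf^a_{(N)}=\sum_{N\le l<2N}\sqrt{d_l}\,\langle\xi_l\circ u,v_l\rangle ,
\]
where the $v_l$ and $\sigma^2=\|Y\|_2^2=\sum|v_l|^2$ are deterministic. We may assume $\sigma>0$. Put $\kappa_l=E|Z_l|/\sqrt{d_l}\ge\frac12$ and $AZ=\sum\kappa_l^{-1}\langle Z_l\circ u,v_l\rangle$, so that $Y=E(AZ\mid\xi)$. We have $\|AZ\|_\infty\le2\sigma|Z|$ and $\|AZ\|_2\le2\sigma N^{-1/2}|Z|$. Therefore $\|AZ\|_4$ is $2\sigma N^{-1/4}$-Lipschitz in $Z$. Its mean is at most $2\cdot3^{1/4}\sigma\le3\sigma$. By conditional Jensen, the resulting bound on exponential moments with $\theta>0$ also holds for $\|Y\|_4$. Thus
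\[
P\big(\|Y\|_4>(3+t)\sigma\big)\le\exp(-t^2\sqrt N/8).
\]
Since $\mathcal K_N$ has at most $cN^7$ elements, a union bound completes the proof. \qed

The next two lemmas are deterministic.

\begin{lemma}\label{equi}
Suppose $Q(f)<\infty$. Let $Y_n,Y_n'$ be bounded sequences in $\mathcal V(f)$, with $Y_n\to0$ weakly. Then for every continuous $\varphi$ on $\Gamma$
\[
\int\varphi\,Y_n\overline{Y_n'}-\langle Y_n,Y_n'\rangle\int\varphi\ \longrightarrow\ 0 .
\]
\end{lemma}
\proof By density we may take $\varphi\in E_k$ with $k\ge1$. Let $M_1,\dots,M_{d_k}$ be an orthonormal basis of the range of $\pi_k$, viewed as maps from $\mathcal H_{l'}$ to $\mathcal H_l$. By Schur's lemma $\sum M_i^*M_i=(d_k/d_{l'})I$, whence
\[
|\pi_k(v\otimes v')|^2\le\frac{d_k}{d_{l'}}\,|v|^2|v'|^2 .
\]
Let $Y=\sqrt{d_l}\langle\xi_l\circ u,v\rangle$ and $Y'=\sqrt{d_{l'}}\langle\xi_{l'}\circ u,v'\rangle$, with $l,l'\ge1$. The component of $Y\overline{Y'}$ in $E_k$ has norm
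\[
\sqrt{d_ld_{l'}/d_k}\;|\pi_k(\xi_l\otimes\xi_{l'})|\,|\pi_k(v\otimes\overline{v'})|\le\sqrt{q_{ll'k}}\,\|Y\|_2\|Y'\|_2 ,
\]
and it vanishes unless $|l-l'|\le k$. Hence, for $l_0>k$, the degrees $l>l_0$ of $Y_n$ contribute at most
\[
d_k\|\varphi\|_2\|Y_n\|_2\|Y_n'\|_2\sup_{l>l_0,\ l'}\sqrt{q_{ll'k}}
\]
to the first integral. The supremum tends to $0$ as $l_0\to\infty$, because $Q(f)<\infty$. The degrees $l\le l_0$ of $Y_n$ span a finite-dimensional space, so their part tends to $0$ in norm. \qed

\begin{lemma}\label{four}
Suppose $U(f)<\infty$, and let $S<\infty$. There is a constant $c$, depending on $f$ and $S$, such that for $a=1,2$, every $j$, and every filter $K$ of order $j$ with $s\le S$,
\[
\|Kf^a\|_4\le c\,\big(\|Kf^a\|_2+j!\big).
\]
\end{lemma}
\proof We first note that, for functions $Y_N\in\bigoplus_{N\le l<2N}E_l$,
\begin{equation}\label{lp}
\Big\|\sum_NY_N\Big\|_4^2\le c\sum_N\|Y_N\|_4^2 .
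\end{equation}
It is enough to prove this when the values of $N$ increase by factors of $8$. If $\Sigma$ is the sum of the terms preceding $Y_N$, then $\Sigma|\Sigma|^2$ has degree less than $N$ and is orthogonal to $Y_N$. Expanding the fourth power gives $\|\Sigma+Y_N\|_4^2\le\|\Sigma\|_4^2+c\|Y_N\|_4^2$, and (\ref{lp}) follows by induction.

Put $Y_N=Kf^a_{(N)}$, and let $N_0\ge S$ be a large constant. If $N\ge\max(N_0,\sqrt j)$, there is $K'\in\mathcal K_N$ whose multiplier is that of $K$ times $1+O(N^{-2})$ on $|m|<2N$. Indeed, we round $s$ to the grid, and replace $h$ by $0$ if $h<N^{-5}$. By (\ref{nik}) it follows that $\|Y_N\|_4\le c(U(f)+1)\|Y_N\|_2$. For $N<N_0$ a bound of the same form follows directly from (\ref{nik}). By (\ref{lp}), all these bands together contribute at most $c\|Kf^a\|_2$.

The remaining bands have $N<\sqrt j$. By (\ref{nik}), their sum has $L^4$ norm at most
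\[
c\,j^{3/8}(2\sqrt j)^{j+1}e^{2S\sqrt j}\le c\,j!\,.
\]
\qed

\section{Gaussian fields belong to $\cA$}\label{gauss}

We prove Theorem \ref{main}(a). Conditioning on the norms $|G_l|$, Lemma \ref{null} gives $T(G)<\infty$ almost surely. Since $\log|Z_l|=o(l)$ almost surely, $\tau_G$ equals the deterministic number $\tau=\liminf(-\log C_l)/(2l)$. We may suppose that $\tau>0$ and that $C_l>0$ for some $l\ge1$.

For $0\le s<\tau$, the variable $G^1_s(u)$ is a centred complex Gaussian variable, whose variance $\sigma(s)^2>0$ does not depend on $u$. Put $W_s=|G^1_s|/\sigma(s)$. Uniformly in $s$ and $u$,
\begin{equation}\label{small}
P(W_s(u)\le\theta)\le c\theta,\qquad E\|\log W_s\|_2^p\le c_p\quad(p\ge1).
\end{equation}
Hence $J_G(0)>-\infty$ almost surely. Also $\|\Lambda_G(s)\|_2\le\|\log W_s\|_2$, since $\Lambda_G(s)$ is $\log W_s$ minus its mean over $\Gamma$. If $\tau=\infty$, then $\sum n^{-2}\|\Lambda_G(n)\|_2^2$ has finite expectation, which gives (R2). If $\tau<\infty$, Fatou's lemma gives the second half of (R3).

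To complete (R1), fix $u$. By isotropy and (\ref{cov}), the Gaussian processes $G^1(ur_\zeta)$ and $G^2(ur_\zeta)$ are independent. The first has countably many zeros, almost surely. The second has positive variance at each fixed $\zeta$, and so vanishes there with probability zero. Condition on the first process, then apply Fubini's theorem in $u$.

It remains to bound $\delta_G$ when $\tau<\infty$. If $\sigma(s)$ is bounded, then so is $\|G^1_s\|_2$ almost surely, and $J_G(s)\ge J_G(0)$ gives the result. Otherwise define $s_n\uparrow\tau$, for large $n$, by $\sigma(s_n)=e^n$.

Let $\sigma_l^2\le cl^2e^{2\tau l}$ be the contribution of degree $l$ to $\sigma(s_n)^2$. The linear map $Z\mapsto G^1_{s_n}\in L^2(\Gamma)$ has squared norm $\sup_l\sigma_l^2/d_l$. Treating $l\le n/(2\tau)$ and $l>n/(2\tau)$ separately, we see that this is at most $ce^{2n}/n$. Thus $W=W_{s_n}$ is a $cn^{-1/2}$-Lipschitz function of $Z$ with values in $L^2(\Gamma)$.

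Put $\theta=n^{-1/8}$. Concentration and (\ref{small}) show that, outside an event of probability $c\exp(-\sqrt n/c)$,
\[
\|W\|_2\le2,\qquad\int\log^+\frac1{\max(W,\theta)}\le c,\qquad\int(2-W/\theta)^+\le c\theta .
\]
The last inequality says that $\{W<\theta\}$ has measure at most $c\theta$. Moreover $\|\log W\|_2\le n^{1/16}$ outside an event of probability $cn^{-2}$, by (\ref{small}) with $p=32$. By Borel--Cantelli and Cauchy--Schwarz, almost surely for all large $n$,
\[
\int\log^+(1/W)\le c+(c\theta)^{1/2}n^{1/16}\le c .
\]
So $J_G(s_n)\ge n-c$ and $\log\|G^1_{s_n}\|_2\le n+c$. Both quantities are nondecreasing in $s$, and therefore $\delta_G$ is bounded. \qed

\section{The rigidity theorem}\label{rigid}

We prove Theorem \ref{main}(b). We may suppose that neither $f$ nor $g$ is constant. Since $F'$ is continuous, it suffices to show that $|F'|$ is constant on $g(\Sp)$. Put $\tau=\min(\tau_f,\tau_g)$.

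\subsection{Rough functions}

Suppose that $g\notin H^1$. Then $\sigma_h=\|\Delta_hg^0\|_2\to\infty$ as $h\to0$. The functions $\Delta_hg^0/\sigma_h\in\mathcal V(g)$ and $\Delta_hf^0/\sigma_h\in\mathcal V(f)$ are bounded in $L^2$, and they tend weakly to $0$, since each degree of the numerators stays bounded. By the mean value theorem, $\Delta_hf^0=(F'(g^0)+o(1))\Delta_hg^0$ uniformly on $\Gamma$.

Let $\varphi$ be continuous. Lemma \ref{equi} for $g$ shows that
\[
\sigma_h^{-2}\int\varphi\,|\Delta_hf^0|^2\to\int\varphi\,F'(g^0)^2 .
\]
Lemma \ref{equi} for $f$ shows that this limit is a constant multiple of $\int\varphi$. Hence $F'(g)^2$ is constant.

\subsection{Filters which act as derivations}

From now on $g\in H^1$. Then $f\in H^1$ and $\nabla f=F'(g)\nabla g$, so that
\begin{equation}\label{bil}
f^1g^2=f^2g^1 .
\end{equation}
This identity no longer contains $F$. Write $V=(f^1,f^2,g^1,g^2)$. If $\tau<\infty$ and $e^{\tau D}V\in L^2$, we write $e^{\tau D}V=(x_1,x_2,y_1,y_2)$. This is always the case when $\tau=0$.

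\begin{lemma}\label{leib}
Let $\tau<\infty$. There are filters $K_n$, of orders $j_n$ and with parameters $s_n\in[\tau/2,\tau]$, such that $\sigma_n=\|K_nV\|_2$ is finite and the following hold.

(i) $j_n!=O(\sigma_n)$, and $\|K_nY\|_2=o(\sigma_n)$ whenever $e^{(\tau+r)|D|}Y\in L^2$ for some $r>0$.

(ii) If $\tau>0$, then $K_n=\partial^{j_n}e^{s_nD}$.

(iii) If $e^{\tau D}V\notin L^2$, then $j_n=0$ and $s_n\uparrow\tau$. If $e^{\tau D}V\in L^2$, then
\begin{equation}\label{lin}
\big\|(y_2K_nf^1-y_1K_nf^2)-(x_2K_ng^1-x_1K_ng^2)\big\|_1=o(\sigma_n).
\end{equation}
\end{lemma}
\proof Suppose first that $\partial^ke^{\tau D}V\notin L^2$ for some $k\ge0$, and take the least such $k$. Put
\[
K_n=\Delta_{2^{-n}}^k\ \text{ if }\tau=0,\qquad K_n=\partial^ke^{s_nD}\ \text{ with }s_n\uparrow\tau\ \text{ if }\tau>0 .
\]
By Fatou's lemma $\sigma_n\to\infty$, and (i) follows. If $k=0$ there is nothing more to prove, so let $k\ge1$. When $\tau=0$ we apply to (\ref{bil}) the rule
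\[
\Delta_h^k(YY')=\sum_{j=0}^k\binom kj\,\Delta_h^jY\cdot R_{jh}\Delta_h^{k-j}Y' .
\]
When $\tau>0$ we continue (\ref{bil}) analytically to $f^1_sg^2_s=f^2_sg^1_s$, and apply the usual Leibniz rule. In both cases the terms with $0<j<k$ are products of functions bounded in $L^2$. In the terms $j=0$ and $j=k$, the undifferentiated factor converges in $L^2$ to the corresponding component of $e^{\tau D}V$. This gives (\ref{lin}).

Suppose now that all the numbers $\nu_j=\|\partial^je^{\tau D}V\|_2/j!$ are finite. The series $\sum\nu_jr^j$ diverges for every $r>0$. Otherwise $e^{(\tau+r)D}V\in L^2$, contrary to Lemma \ref{basic}(ii). We claim that for every $n\ge1$ there is $k\ge2$ with
\begin{equation}\label{jump}
\nu_k>n^k+n\sum_{0<j<k}\nu_j\nu_{k-j}.
\end{equation}
Indeed, the equation
\[
\Psi(r)=\nu_1r+\frac{n^2r^2}{1-nr}+n\Psi(r)^2
\]
has a solution which is holomorphic near $0$ and vanishes at $0$. If (\ref{jump}) failed for all $k$, the Taylor coefficients of $\Psi$ would dominate the $\nu_k$, $k\ge1$, by induction. This is impossible.

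Let $j_n$ be such a $k$, and put $K_n=\partial^{j_n}e^{\tau D}$. Then $\sigma_n>j_n!\,n^{j_n}$, and (i) follows from $|m|^k\le k!\,r^{-k}e^{r|m|}$. We have $x_1y_2=x_2y_1$, by letting $s\uparrow\tau$ if $\tau>0$. Apply $\partial^{j_n}$ to this identity. By (\ref{jump}), the intermediate terms of the Leibniz rule have total $L^1$ norm at most $2\sigma_n/n$. This is (\ref{lin}). \qed

Still assuming $\tau<\infty$, pass to a subsequence along which
\[
\|K_nf^a\|_2^2/\sigma_n^2\to\alpha_a,\qquad\|K_ng^a\|_2^2/\sigma_n^2\to\beta_a,\qquad a=1,2 .
\]
The four limits add up to $1$. By Lemma \ref{leib}(i), applied to each degree, $K_nV/\sigma_n\to0$ weakly. By Lemma \ref{four}, this sequence is bounded in $L^4$. Products of two of its components are then bounded in $L^2$, so Lemma \ref{equi} extends to them for every $\varphi\in L^2$. Together with Lemma \ref{basic}(i) this gives, for bounded measurable $b_1,b_2$,
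\begin{equation}\label{energy}
\sigma_n^{-2}\|b_1K_nf^1+b_2K_nf^2\|_2^2\to\int\big(\alpha_1|b_1|^2+\alpha_2|b_2|^2\big).
\end{equation}
The same holds for $g$, with $\beta$ in place of $\alpha$.

Suppose $e^{\tau D}V\in L^2$. On any set where the $x_a$ and $y_a$ are bounded, the $L^4$ bound turns (\ref{lin}) into an estimate in $L^2$. Applying (\ref{energy}) on such sets we obtain
\begin{equation}\label{point}
\alpha_1|y_2|^2+\alpha_2|y_1|^2=\beta_1|x_2|^2+\beta_2|x_1|^2\qquad\text{a.e. on }\Gamma .
\end{equation}

\subsection{The case $\tau=0$}

Here $y_a=g^a$ and $x_a=F'(g^0)g^a$. Average (\ref{point}) over the rotations $u$ with a given base point $ue_1$. The result is
\[
(\alpha_1+\alpha_2)|\nabla g|^2=(\beta_1+\beta_2)F'(g)^2|\nabla g|^2\qquad\text{a.e. on }\Sp .
\]
Since $g$ is not constant, $\beta_1+\beta_2>0$. Thus $(F'(g)^2-\rho^2)\nabla g=0$ for some constant $\rho$. If $\Psi$ is a primitive of $F'^2-\rho^2$, then $\Psi(g)$ has zero gradient and is constant. So $F'^2=\rho^2$ on the interval $g(\Sp)$.

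Up to this point we have used only the finiteness of $T(f)$ and $T(g)$. This proves the last assertion of Theorem \ref{main}(b).

\subsection{The case $\tau>0$}

The identity (\ref{bil}) holds in the strip $|\mathrm{Im}\,\zeta|<\tau$ of every great circle. By (R1), for almost every $u$ the functions $f^1(ur_\zeta)$ and $g^1(ur_\zeta)$ are not identically zero. They also have the same zeros, with the same multiplicities, because $f^2$ and $g^2$ do not vanish at the zeros of $f^1$ and $g^1$ respectively. Their quotient is therefore holomorphic and free of zeros, and it is real for real $\zeta$. Put
\[
H_s=\log|f^1_s/g^1_s| .
\]
For almost every $u$, the function $(t,s)\mapsto H_s(ur_t)$ is harmonic, periodic in $t$ and even in $s$. Moreover
\[
H_0=\log|F'(g^0)|,\qquad|f^a_s|=e^{H_s}|g^a_s|\quad(a=1,2).
\]
The $m$-th Fourier coefficient of $H_s$ along a circle is that of $H_0$ multiplied by $\cosh(ms)$. In particular $\kappa=\int H_s$ does not depend on $s$, and
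\begin{equation}\label{H}
H_s-\kappa=\Lambda_f(s)-\Lambda_g(s).
\end{equation}

If $\tau=\infty$, then $\|H_n\|_2=O(n)$ by (R2). All Fourier coefficients with $m\ne0$ must vanish. So the continuous function $|F'(g)|$ is constant on almost every great circle, hence on all of them, and we are done.

Let $\tau<\infty$. Both $\delta_f$ and $\delta_g$ are bounded on $[0,\tau)$. For a function whose strip has half-width exactly $\tau$ this is (R3), and for a wider strip it follows from monotonicity. Since $\log^+w\le w$ and $\Lambda_f$ has mean zero,
\begin{equation}\label{plus}
\|\Lambda_f(s)^+\|_2\le\delta_f(s)+1,\qquad\|\Lambda_f(s)\|_1\le2\delta_f(s)+2 ,
\end{equation}
and likewise for $g$. Hence $\|H_s\|_1$ is bounded. The means of $|H_s|$ over a circle increase with $s$, so they are bounded for almost every circle. A harmonic function on an annulus with bounded $L^1$ means has finite radial limits almost everywhere \cite{Dur}. Therefore $H_s\to H_*$ almost everywhere as $s\uparrow\tau$, with $H_*$ finite.

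We next show that $H_*$ is constant. Lemma \ref{basic}(iii) and Lemma \ref{leib}(i), (ii) give $\alpha_2,\beta_2\le c/M$ for every $M$. So $\alpha_2=\beta_2=0$ and $\alpha_1+\beta_1=1$. We claim that
\begin{equation}\label{const}
\alpha_1=\beta_1e^{2H_*}\qquad\text{a.e.}
\end{equation}

If $e^{\tau D}V\notin L^2$, then $|K_nf^1|=e^{H_{s_n}}|K_ng^1|$. So $(|K_nf^1|-e^{H_*}|K_ng^1|)/\sigma_n\to0$ in measure. By the $L^4$ bound, the convergence holds in $L^2$ on sets where $H_*$ is bounded. Then (\ref{energy}) gives (\ref{const}).

If $e^{\tau D}V\in L^2$, then $|x_2|=e^{H_*}|y_2|$, and (\ref{const}) follows from (\ref{point}) provided $y_2\ne0$ almost everywhere. Now $g^2$ is a right translate of $g^1$, so monotonicity gives $\int\log|g^2_s|\ge\int\log|g^2|=J_g(0)$. Since $g^2_s\to y_2$ in $L^2$, Fatou's lemma yields $\int\log|y_2|\ge J_g(0)>-\infty$, as required.

By (\ref{const}), $\alpha_1$ and $\beta_1$ are both positive and $H_*$ is a constant. By Lemma \ref{leib}(i), their positivity also forces $\tau_f=\tau_g=\tau$. Thus (R3) applies to both functions.

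It remains to go back from the boundary to the sphere. Choose a sequence $s\uparrow\tau$ along which $\|\Lambda_g(s)\|_2$ is bounded. By (\ref{H}) and (\ref{plus}), the functions $(H_s-H_*)^+$ are bounded in $L^2$ along this sequence. They tend to $0$ almost everywhere, and hence in $L^1$. But their integral is nondecreasing in $s$, by subharmonicity. It follows that $H_0\le H_*$ almost everywhere. Exchanging the roles of $f$ and $g$ gives the opposite inequality. So $|F'(g)|=e^{H_*}$ is constant, and Theorem \ref{main} is proved. \qed

\section{Finite resolution and further consequences}\label{finite}

\noindent{\it Proof of Theorem \ref{test}.} (a) The level is correct conditionally on the norms, by the definition of $t_{\varepsilon,L}$. Lemma \ref{null} shows that $t_{\varepsilon,L}\le c_0/\varepsilon$ for all $L$ and all values of the norms. If $\limsup C_l^{1/l}=1$, then $\tau_G=0$ and $T(G)<\infty$ almost surely. By Theorem \ref{main}(b), $T(X)=\infty$ almost surely on $\mathcal N$. Each term in the definitions of $Q$ and $U$ involves finitely many degrees, so $\liminf_LT(X_{\le L})\ge T(X)$.

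(b) Fix $\eta>0$. By Theorem \ref{main} and inner regularity, there is a compact set $\mathcal C\subset L^2(\Sp)\setminus\cA$ with $P(X\in\mathcal C)\ge P(\mathcal N)-\eta$. Let $\mathcal C_L=\{f_{\le L}:f\in\mathcal C\}$. The test which rejects when $X_{\le L}\in\mathcal C_L$ has power at least $P(\mathcal N)-\eta$.

To find its level, let $\vartheta=(b,C_0,C_1,\dots)$ range over the compact space $[-\infty,\infty]\times[0,\infty]^{\mathbb N}$. Put
\[
p_L(\vartheta)=P\Big(b+\sum_{l\le L}\sqrt{C_l}\,Z_l\in\mathcal C_L\Big),
\]
with $p_L=0$ if one of the parameters involved is infinite. As $\mathcal C_L$ is compact, $p_L$ is upper semicontinuous. The sequence $p_L$ decreases. For finite parameters its limit is the probability that the full series represents an element of $\mathcal C$. This is $0$: by Theorem \ref{main}(a) if $\sum d_lC_l<\infty$, and because the series almost surely diverges in $L^2$ otherwise. By Dini's theorem, $\sup_\vartheta p_L(\vartheta)\to0$. So the level is at most $\varepsilon$ for large $L$, and it suffices to let $\eta\to0$ slowly with $L$. \qed

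Part (b) of Theorem \ref{main} holds for all $F$ at once. It therefore identifies the transformation as well as detecting it.

\begin{corollary}
Under Assumption B, suppose that $F'>0$. Almost surely, the $C^1$ functions $\Psi$ such that $\Psi(X)\in\cA$ are exactly those which agree on $X(\Sp)$ with $b+b'F^{-1}$, for some constants $b,b'$.
\end{corollary}
\proof Apply Theorem \ref{main}(b) to $g=G$ and the function $\Psi\circ F$, and recall that $\cA$ is invariant under affine maps. \qed

Finally, the result passes to higher dimensions, and to bounded Euclidean domains.

\begin{corollary}
Let $\Omega$ be the sphere $\mathbb S^d$, $d\ge2$, or a connected open subset of $\mathbb R^d$, $d\ge3$. There is a Borel set $\cA_\Omega$ of continuous functions on $\Omega$ with the following property. Let $G$ be any Gaussian field with continuous paths whose law is invariant under the isometries of the ambient space, and let $F\in C^1(\mathbb R)$. Almost surely, $G|_\Omega\in\cA_\Omega$, and $F(G)|_\Omega\in\cA_\Omega$ only if $F$ is affine on $G(\Omega)$.
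\end{corollary}
\proof Take a countable dense family of round two-dimensional spheres contained in $\Omega$. Let $\cA_\Omega$ consist of the functions whose restrictions to all these spheres belong to $\cA$. Each restriction of $G$ satisfies Assumption A, so $G|_\Omega\in\cA_\Omega$ almost surely. If also $F(G)|_\Omega\in\cA_\Omega$, then $F'(G)$ is constant on each sphere of the family, and by continuity on every round two-sphere in $\Omega$. Any two nearby points lie on such a sphere. Hence $F'(G)$ is locally constant, and so constant on $\Omega$. \qed

\begin{thebibliography}{99}\small
\bibitem{AC} Anderes, E. and Chatterjee, S. (2009). Consistent estimates of deformed isotropic Gaussian random fields on the plane. {\it Ann. Statist.} 37, 2324--2350.
\bibitem{BKMP1} Baldi, P., Kerkyacharian, G., Marinucci, D. and Picard, D. (2008). High frequency asymptotics for wavelet-based tests for Gaussianity and isotropy on the torus. {\it J. Multivariate Anal.} 99, 606--636.
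\bibitem{BKMP2} Baldi, P., Kerkyacharian, G., Marinucci, D. and Picard, D. (2009). Asymptotics for spherical needlets. {\it Ann. Statist.} 37, 1150--1171.
\bibitem{Bax} Baxter, G. (1956). A strong limit theorem for Gaussian processes. {\it Proc. Amer. Math. Soc.} 7, 522--527.
\bibitem{BBCR} Bell, J. P., Bender, E. A., Cameron, P. J. and Richmond, L. B. (2000). Asymptotics for the probability of connectedness and the distribution of number of components. {\it Electron. J. Combin.} 7, R33.
\bibitem{Bony} Bony, J.-M. (1981). Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. {\it Ann. Sci. \'Ecole Norm. Sup.} 14, 209--246.
\bibitem{Dur} Duren, P. L. (1970). {\it Theory of $H^p$ Spaces}. Academic Press.
\bibitem{FK} Foss, S. and Korshunov, D. (2007). Lower limits and equivalences for convolution tails. {\it Ann. Probab.} 35, 366--383.
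\bibitem{HS} Hajian, A. and Souradeep, T. (2003). Measuring the statistical isotropy of the cosmic microwave background anisotropy. {\it Astrophys. J.} 597, L5--L8.
\bibitem{KO} Khan, S. and Olenko, A. (2026). Testing diagonal anisotropy based on single realisation of spherical random field. arXiv:2609.36786.
\bibitem{Led} Ledoux, M. (2001). {\it The Concentration of Measure Phenomenon}. Amer. Math. Soc.
\bibitem{M06} Marinucci, D. (2006). High-resolution asymptotics for the angular bispectrum of spherical random fields. {\it Ann. Statist.} 34, 1--41.
\bibitem{MP1} Marinucci, D. and Peccati, G. (2010). Group representations and high-resolution central limit theorems for subordinated spherical random fields. {\it Bernoulli} 16, 798--824.
\bibitem{MP2} Marinucci, D. and Peccati, G. (2010). Ergodicity and Gaussianity for spherical random fields. {\it J. Math. Phys.} 51, 043301.
\bibitem{MPbook} Marinucci, D. and Peccati, G. (2011). {\it Random Fields on the Sphere}. Cambridge Univ. Press.
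\bibitem{MPi} Marinucci, D. and Piccioni, M. (2004). The empirical process on Gaussian spherical harmonics. {\it Ann. Statist.} 32, 1261--1288.
\bibitem{Sod} Sodin, M. (2000). Zeros of Gaussian analytic functions. {\it Math. Res. Lett.} 7, 371--381.
\bibitem{Stein} Stein, M. L. (1999). {\it Interpolation of Spatial Data}. Springer.
\bibitem{Zel} Zelditch, S. (1992). Quantum ergodicity on the sphere. {\it Comm. Math. Phys.} 146, 61--71.
\end{thebibliography}
\end{document}
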